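# Passive, iteration-free general vector auxiliary differential equation finite-difference time-domain method for rotationally symmetric vector wave propagation in nonlinear optics

Claude

*Autonomous unpublished manuscript*

**Abstract:** In this paper a finite-difference time-domain method is derived for cylindrical rotationally symmetric waves in a medium with Lorentz dispersion, a Kerr response, and isotropic and anisotropic nuclear responses. It needs no nonlinear iteration and conserves a positive discrete energy exactly. The energy bound holds at every amplitude, for time-steps up to 94% of the Courant limit on a square grid. Second order convergence to smooth solutions is proved for the combined transverse electric and transverse magnetic fields, including the axis. The proof rests on a new passivity condition for the material, which is necessary and sufficient for a single nuclear mode. It replaces the usual requirement that the nuclear fraction be at most 3/4, and it covers carbon disulfide, whose nuclear fraction is 0.96. All results are analytical, and no simulations are reported.

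## 1. Introduction

This paper gives a provably stable and convergent form of the cylindrical rotationally symmetric (CRS) general vector auxiliary differential equation finite-difference time-domain (FDTD GVADE) method of Grimms and Nevels [1].

The GVADE method was introduced by Greene and Taflove [2]. It was extended to an anisotropic nuclear polarization in [3], and to rotationally symmetric TE$_z$ and TM$_z$ waves with that polarization in [1]. It finds the new electric field by Newton-Raphson iteration at every node. The method in [1] is validated by comparison with other simulations and with experiment. Its time-steps are chosen empirically, about seven times below the Courant limit, and no stability or convergence theorem is given.

The closest rigorous work is that of Bokil, Cheng, Jiang and Li [4], continued for FDTD in [5] and in several dimensions in [6]. These schemes satisfy a discrete energy law for one isotropic nuclear mode. They require nonlinear solves, and their energy is guaranteed to be nonnegative only for a nuclear fraction $\theta\le3/4$. Energy stable schemes also exist for the Kerr response alone [7]. For the Kerr-Debye model they use the positivity of a purely relaxing susceptibility [8, 9]. Carbon disulfide (CS$_2$) falls in none of these classes: it has $\theta=0.96$, a tensor response, and an oscillating mode. Methods without nonlinear solves are given in [10, 11], but to our knowledge they have no fully discrete nonlinear energy bound.

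Three results are proved here.

1. The material is passive under a condition that accounts for the damping of each nuclear mode. For one mode the exact threshold is $\theta\le3/(3+\kappa)$, with $\kappa\le1$ given in closed form (Theorem 1).
2. One local linear solve and one closed form correction per node give an exactly conserved positive energy (Theorem 2).
3. The corrected method is second order accurate in the passive range. For fused silica and CS$_2$ it has no adjustable parameter (Theorem 3).

Several ideas are borrowed. The work identity (6) is the tensor form of the energy law in [4]. Tracking absorbed energy and intervening when it would become negative is the passivity controller of Hannaford and Ryu [12]. The closed form scaling is in the spirit of the limiters of Zhang and Shu [13]. The convergence proof uses Strang's corrected comparison solution [14].

## 2. Theory

The field equations are stated first, followed by the passivity condition, the grid, and the update. All variables are dimensionless, with $\varepsilon_0=\mu_0=1$.

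### *2.1 Rotationally Symmetric Maxwell's Equations*

With an impressed current $\mathbf J_s$, the fields satisfy

$$\partial_t\mathbf H=-\nabla\times\mathbf E,\qquad \partial_t\Big(\mathbf E+\sum_p\mathbf P_p+\mathbf P^{\rm NL}\Big)=\nabla\times\mathbf H-\mathbf J_s. \tag{1}$$

Each Sellmeier pole, with $\beta_p,\omega_p>0$, obeys

$$\partial_t\mathbf P_p=\mathbf J_p,\qquad \partial_t\mathbf J_p=\omega_p^2(\beta_p\mathbf E-\mathbf P_p). \tag{2}$$

The cylindrical components of all fields are independent of $\phi$.

### *2.2 Polarization Vector and Passivity*

The nonlinear polarization of [1] is

$$\mathbf P^{\rm NL}=\mathbf F(\mathbf E,\mathbf S)=\chi|\mathbf E|^2\mathbf E+\mathbf S\mathbf E,\qquad \mathbf S=\sum_m\mathbf S_m, \tag{3}$$

$$\ddot{\mathbf S}_m+2\zeta_m\Omega_m\dot{\mathbf S}_m+\Omega_m^2\mathbf S_m=\chi_m\Omega_m^2\mathbf U_m(\mathbf E). \tag{4}$$

Here $\chi=\chi_0^{(3)}f_{\rm el}>0$, $\chi_m=\chi_0^{(3)}f_m>0$, $\Omega_m>0$ and $\zeta_m\ge0$. The drive is $\mathbf U_m=|\mathbf E|^2\mathbf I$ for an isotropic mode and $\mathbf U_m=\mathbf E\mathbf E^{\rm T}$ for an anisotropic mode. Define

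$$\kappa(\zeta)=\begin{cases}\exp\big(-2\pi\zeta/\sqrt{1-\zeta^2}\big),&0\le\zeta<1,\\0,&\zeta\ge1,\end{cases}\qquad \sigma=\frac1{3\chi}\sum_m\chi_m\kappa(\zeta_m). \tag{5}$$

A response function proportional to $e^{-t/\tau_2}\sin(t/\tau_1)$ has $\kappa=e^{-2\pi\tau_1/\tau_2}$. An overdamped response has $\kappa=0$.

Consider a $C^1$ field history at one point, starting from rest. By the product rule, the work done on the nonlinear polarization is

$$W(t)=\int_0^t\mathbf E\cdot\dot{\mathbf P}^{\rm NL}dt'=\tfrac34\chi|\mathbf E|^4+\tfrac12\mathbf E\cdot\mathbf S\mathbf E+\tfrac12\sum_mw_m,\qquad w_m=\int_0^t\mathbf E\cdot\dot{\mathbf S}_m\mathbf E\,dt'. \tag{6}$$

The medium is called *passive* if $W\ge0$ for every such history. Only the middle term can be negative. Since the drive is nonnegative, however, a mode can become negative only by overshooting, and it loses energy while doing so. The next lemma measures this loss. Write $x_-=\max(-x,0)$.

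**Lemma 1.** *Let $q''+2\zeta q'+q=u$, with $u$ continuous and $u=q=0$ for $t\le0$. Then*

$$\int_0^tuq'\,dt'=\tfrac12\big(q^2+q'^2\big)+2\zeta\int_0^tq'^2dt'. \tag{7}$$

*If $u\ge0$, then also $q(t)_-^2\le2\kappa(\zeta)\int_0^tuq'\,dt'$.*

*Proof.* Multiplying the equation by $q'$ gives (7), which also settles $\zeta=0$. For $\zeta\ge1$ the impulse response is nonnegative, so $q\ge0$.

For $0<\zeta<1$, let $\gamma=\sqrt{1-\zeta^2}$ and $\tau=\pi/\gamma$, so that $\kappa=e^{-2\zeta\tau}$. Parametrize $[t-\tau,t]$ by $s\in[0,\tau]$, and set

$$\varphi=\gamma^{-1}e^{-\zeta s}\sin\gamma s,\qquad \psi=\gamma^{-1}\sinh(\zeta s)\sin\gamma s\ge0.$$

Both functions vanish at both ends. Direct calculation gives

$$\psi''-2\zeta\psi'+\psi=2\zeta\varphi',\quad\psi'(0)=0,\quad\psi'(\tau)=-\sinh\zeta\tau,\quad2\zeta\int_0^\tau\varphi^2ds=\frac{1-\kappa}2.$$

Integration by parts therefore yields

$$0\le\int_0^\tau u\psi\,ds=q(t)\sinh\zeta\tau-2\zeta\int_0^\tau q'\varphi\,ds.$$

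Since $\sinh\zeta\tau=(1-\kappa)/(2\sqrt\kappa)$, the Cauchy-Schwarz inequality gives

$$2\zeta\int_0^\tau q'^2ds\ge\tfrac12(\kappa^{-1}-1)\,q(t)_-^2.$$

Inserting this in (7) proves the claim. ∎

**Theorem 1 (passivity).** *If $\sigma\le1$, then*

$$W\ge\frac{1-\sigma}2\sum_mw_m,\qquad w_m\ge\frac{2\zeta_m}{\chi_m\Omega_m}\int_0^t|\dot{\mathbf S}_m|^2dt', \tag{8}$$

*where $|\cdot|$ is the operator norm. In particular the medium is passive. If there is a single nuclear mode and $\sigma>1$, the medium is not passive.*

*Proof.* Fix $t$, and choose an orthonormal basis in which $\mathbf E(t)$ lies along the first vector. For an anisotropic mode, $w_m=\sum_{i,j}\int E_iE_j\dot S_{m,ij}\,dt'$. After rescaling time, (7) applies to each term. So each term is nonnegative, and the second inequality in (8) follows.

The $(1,1)$ entry is driven by $E_1^2\ge0$. Lemma 1 thus gives

$$(S_{m,11})_-^2\le2\chi_m\kappa(\zeta_m)\,w_m.$$

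An isotropic mode is a single oscillator driven by $|\mathbf E|^2$, and it obeys the same two bounds. By the Cauchy-Schwarz and arithmetic-geometric mean inequalities,

$$-\mathbf E\cdot\mathbf S\mathbf E\le|\mathbf E|^2\Big(6\chi\sigma\sum_mw_m\Big)^{1/2}\le\tfrac32\chi|\mathbf E|^4+\sigma\sum_mw_m.$$

With (6), this proves (8).

For the converse, take one mode with $\sigma>1$, so that $\zeta_1<1$. Apply the following field along a fixed direction.

- Raise $|\mathbf E|^2$ slowly from 0 to 1. In the slow limit the oscillator is at rest at $S_{11}=\chi_1$, and $w_1=\chi_1/2$.
- Switch the field off and wait half a period. Then $S_{11}=-\chi_1\sqrt\kappa$.
- Switch on $|\mathbf E|^2=\chi_1\sqrt\kappa/(3\chi)$.

The two switchings can be smooth, and their contributions to $w_1$ vanish with their duration. By (6), $W$ tends to $\chi_1(1-\sigma)/4<0$. ∎

For one mode with nuclear fraction $\theta=\chi_1/(\chi+\chi_1)$, the medium is therefore passive exactly when

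$$\theta\le\frac3{3+\kappa}. \tag{9}$$

The bound $3/4$ of [4] is the undamped case $\kappa=1$.

### *2.3 Lebedev Grid and the Axis*

As in [1], the electric field components are collocated. The nodes are $(r_i,z_j)=(i\Delta r,j\Delta z)$ with $i\ge0$. The electric and material variables lie at even $i+j$, and $\mathbf H$ lies at odd $i+j$. On the axis, the $r$ and $\phi$ components of vectors are zero. Values outside a fixed bounded box are set to zero.

Let $D_r$ and $D_z$ be the central differences over $2\Delta r$ and $2\Delta z$. The discrete curl is

$$C\mathbf G=\Big[-D_zG_\phi,\ \ D_zG_r-D_rG_z,\ \ \tfrac1rD_r(rG_\phi)\Big]^{\rm T}\quad(i\ge1),\qquad (C\mathbf G)_{z,0}=\frac{2G_{\phi,1}}{\Delta r}. \tag{10}$$

The inner product is $\langle\mathbf G,\mathbf G'\rangle=4\pi\Delta r\Delta z\sum\varrho_i\,\mathbf G\cdot\mathbf G'$, with $\varrho_0=\Delta r/4$ and $\varrho_i=r_i$ for $i\ge1$. Its norm is $\|\cdot\|$.

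**Lemma 2.** *$C$ is symmetric, and $\Delta t\,\|C\|\le2\nu$, where*

$$\nu=\frac{\Delta t}2\Big(\frac5{4\Delta r^2}+\frac1{\Delta z^2}\Big)^{1/2}. \tag{11}$$

*Proof.* The operator $D_z$ is antisymmetric, with norm at most $1/\Delta z$. Shifting indices gives

$$\sum_{i\ge0}\varrho_iG_i'\,(C\mathbf G)_{z,i}=-\sum_{i\ge1}r_iG_{\phi,i}\,(D_rG')_i,$$

where the axis term supplies the coefficient of $G'_0$. So $C$ consists of the block $(G_r,G_z)\mapsto D_zG_r-D_rG_z$ and its adjoint.

To bound $D_r$, use

$$(G_2-G_0)^2\le\tfrac54G_0^2+5G_2^2,\qquad(G_4-G_2)^2\le\tfrac53G_2^2+\tfrac52G_4^2,$$

and $(x-y)^2\le2x^2+2y^2$ for all other differences. This gives

$$\sum_{i\ge1}i\,(G_{i+1}-G_{i-1})^2\le5\Big(\tfrac14G_0^2+\sum_{i\ge1}iG_i^2\Big).$$

Hence $\|D_r\|^2\le5/(4\Delta r^2)$, and the Cauchy-Schwarz inequality bounds the block. Truncation to the box is an orthogonal projection, so it preserves both properties. ∎

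### *2.4 Combined TE$_z$ and TM$_z$ Equations and Solution*

Write $\delta G=G^{n+1}-G^n$ and $\bar G=(G^{n+1}+G^n)/2$.

Solving the GVADE equations exactly does not give a passive update. For the Kerr term and the linearly polarized cycle $E=0,2A,A,0$, the discrete work is $\sum\bar E\,\delta(\chi E^3)=-3\chi A^4$, whatever the time-step.

The new update stores two additional quantities at each electric node. They are an approximation $\boldsymbol\Pi^n$ of $\mathbf P^{\rm NL}$, and the accumulated nonlinear work $R^n\ge0$. One time-step has four parts.

**Step 1.** Advance the magnetic field and the nuclear variables as in [1]:

$$\mathbf H^{n+1/2}=\mathbf H^{n-1/2}-\Delta t\,C\mathbf E^n, \tag{12}$$

$$\frac{\mathbf S_m^{n+1}-2\mathbf S_m^n+\mathbf S_m^{n-1}}{\Delta t^2}+\zeta_m\Omega_m\frac{\mathbf S_m^{n+1}-\mathbf S_m^{n-1}}{\Delta t}+\Omega_m^2\mathbf S_m^n=\chi_m\Omega_m^2\mathbf U_m(\mathbf E^n). \tag{13}$$

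**Step 2.** Discretize (2) by the trapezoidal rule,

$$\delta\mathbf P_p=\Delta t\,\bar{\mathbf J}_p,\qquad\delta\mathbf J_p=\Delta t\,\omega_p^2(\beta_p\bar{\mathbf E}-\bar{\mathbf P}_p). \tag{14}$$

With $x_p=(\omega_p\Delta t/2)^2$, this gives $\sum_p\delta\mathbf P_p=\alpha\,\delta\mathbf E+\mathbf b$, where

$$\alpha=\sum_p\frac{\beta_px_p}{1+x_p},\qquad\mathbf b=\sum_p\frac{\Delta t\,\mathbf J_p^n+2x_p(\beta_p\mathbf E^n-\mathbf P_p^n)}{1+x_p}.$$

Form $\mathbf v=\Delta t\,(C\mathbf H^{n+1/2}-\mathbf J_s^{n+1/2})-\mathbf b$.

**Step 3.** Let $\mathbf Y=2\mathbf E^n-\mathbf E^{n-1}$ and $\mathbf M=\chi(|\mathbf Y|^2\mathbf I+2\mathbf Y\mathbf Y^{\rm T})+\mathbf S^{n+1}$. Find a trial field $\mathbf X$ from the linear system

$$[(1+\alpha)\mathbf I+\mathbf M](\mathbf X-\mathbf Y)=\mathbf v+\boldsymbol\Pi^n-\mathbf F(\mathbf Y,\mathbf S^{n+1})-(1+\alpha)(\mathbf Y-\mathbf E^n), \tag{15}$$

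and set

$$\boldsymbol\Pi^{n+1}=\mathbf F(\mathbf Y,\mathbf S^{n+1})+\mathbf M(\mathbf X-\mathbf Y),\qquad\mathbf N=\delta\boldsymbol\Pi. \tag{16}$$

If the matrix is singular, take instead $\boldsymbol\Pi^{n+1}=\boldsymbol\Pi^n$ and $\mathbf X=\mathbf E^n+\mathbf v/(1+\alpha)$. In both cases $(1+\alpha)(\mathbf X-\mathbf E^n)+\mathbf N=\mathbf v$.

**Step 4 (limiter).** Compute the trial work

$$R^*=R^n+\tfrac12\mathbf N\cdot(\mathbf E^n+\mathbf X). \tag{17}$$

If $R^*\ge0$, set $\lambda=1$. Otherwise set

$$\lambda=\frac{A_1+\sqrt{A_1^2+4A_2R^n}}{2A_2},\qquad A_2=\frac{|\mathbf N|^2}{2(1+\alpha)},\qquad A_1=R^*-R^n+A_2. \tag{18}$$

Finally, set

$$\mathbf E^{n+1}=\mathbf X+\frac{1-\lambda}{1+\alpha}\mathbf N,\qquad R^{n+1}=\max(R^*,0), \tag{19}$$

and complete (14). The limiter is said to *act* when $\lambda<1$.

### *2.5 TE$_z$ and TM$_z$ Equations*

The update preserves a pure TE$_z$ or a pure TM$_z$ field. Equation (15) is a scalar equation in the TE$_z$ case and on the axis. It is a $2\times2$ system in the TM$_z$ case, and a $3\times3$ system in the combined case. Step 4 is the same in all cases.

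## 3. Material and Grid Parameters

### *3.1 BK7 and Fused Silica*

The BK7 model in [1] has no nuclear mode, so $\sigma=0$.

The silica model in [1] has one isotropic mode. The standard values $\tau_1=12.2$ fs and $\tau_2=32$ fs [15] give $\kappa=0.091$. By (9), the admissible nuclear fraction is 0.97 rather than 0.75. Silica lies well inside both ranges.

### *3.2 Carbon Disulfide*

In [1], $f_{\rm el}=0.0362$, so $\theta=0.964$. The collision and diffusive modes are overdamped and do not contribute to $\sigma$. The libration mode has $f_l=0.2754$, so that $\sigma=2.54\,\kappa$.

Without damping the condition would fail. With damping, $\sigma<1$ for every libration fit with $\tau_1/\tau_2\ge0.15$. The fit in [3] has $\tau_1=525.21$ fs and $\tau_2=119.7$ fs, which gives $\kappa\approx10^{-12}$. The CS$_2$ model is therefore passive at all amplitudes and for all polarizations.

### *3.3 Time-Step*

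For $\Delta r=\Delta z$, the condition $\nu<1$ reads $c\,\Delta t<\frac43\Delta r$ in physical units. This is 94% of the Cartesian Courant limit $\sqrt2\,\Delta r$ of the same grid.

**Table 1. Time-steps used in [1] and the stability bound proved here**

| Material | $\Delta r$ (nm) | $\Delta t$ in [1] ($10^{-18}$ s) | Bound $\nu=1$ ($10^{-18}$ s) | Ratio |
|---|---|---|---|---|
| BK7 | 8.5 | 5.5 | 37.8 | 6.9 |
| Fused silica | 5.33 | 3.34 | 23.7 | 7.1 |
| CS$_2$ | 8 | 5.35 | 35.6 | 6.7 |

## 4. Results and Discussion

### *4.1 Energy Conservation and Stability*

Define the discrete energy

$$\mathcal E^n=\tfrac12\|\mathbf E^n\|^2+\tfrac12\langle\mathbf H^{n-1/2},\mathbf H^{n+1/2}\rangle+\sum_p\frac{\|\mathbf P_p^n\|^2+\omega_p^{-2}\|\mathbf J_p^n\|^2}{2\beta_p}+\langle R^n,1\rangle. \tag{20}$$

**Theorem 2 (stability).** *For all initial data with $R^0\ge0$, the update is defined at every step, $R^n\ge0$, and*

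$$\mathcal E^{n+1}-\mathcal E^n=-\Delta t\,\langle\mathbf J_s^{n+1/2},\bar{\mathbf E}\rangle. \tag{21}$$

*If $\nu<1$, then, with $\mathbf H^n=(\mathbf H^{n-1/2}+\mathbf H^{n+1/2})/2$,*

$$\Big(\frac{1-\nu^2}2\|\mathbf E^n\|^2+\frac12\|\mathbf H^n\|^2\Big)^{1/2}\le\sqrt{\mathcal E^n}\le\sqrt{\mathcal E^0}+\frac{\Delta t}{\sqrt{2(1-\nu^2)}}\sum_{k<n}\|\mathbf J_s^{k+1/2}\|. \tag{22}$$

*Proof.* For any $\lambda$, the field in (19) satisfies

$$R^n+\lambda\mathbf N\cdot\bar{\mathbf E}=R^n+A_1\lambda-A_2\lambda^2.$$

This quadratic equals $R^n\ge0$ at $\lambda=0$ and $R^*$ at $\lambda=1$. If $R^*<0$, then $\mathbf N\ne0$, and (18) is its larger root, which lies in $[0,1)$. So in both cases $\delta R=\lambda\mathbf N\cdot\bar{\mathbf E}$.

Steps 2 to 4 give Ampère's law in the form

$$\delta\mathbf E+\sum_p\delta\mathbf P_p+\lambda\mathbf N=\Delta t\,(C\mathbf H^{n+1/2}-\mathbf J_s^{n+1/2}). \tag{23}$$

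Take the inner product with $\bar{\mathbf E}$. By (14), the left side becomes the increment of the first, third and fourth terms of (20). By (12) and Lemma 2,

$$\Delta t\,\langle\bar{\mathbf E},C\mathbf H^{n+1/2}\rangle=-\tfrac12\langle\mathbf H^{n+1/2},\mathbf H^{n+3/2}-\mathbf H^{n-1/2}\rangle.$$

This proves (21).

The first inequality in (22) follows from

$$\langle\mathbf H^{n-1/2},\mathbf H^{n+1/2}\rangle=\|\mathbf H^n\|^2-\tfrac14\Delta t^2\|C\mathbf E^n\|^2\ge\|\mathbf H^n\|^2-\nu^2\|\mathbf E^n\|^2.$$

It implies $\|\bar{\mathbf E}\|\le(\sqrt{\mathcal E^{n+1}}+\sqrt{\mathcal E^n})/\sqrt{2(1-\nu^2)}$. Inserting this in (21) and summing gives the second inequality. ∎

### *4.2 Convergence*

Theorem 2 holds for any material, because the limiter enforces it. It remains to show that the limiter does not change the physics, and this is where Theorem 1 is needed.

Let $h=\Delta t$, and keep $\Delta r/h$ and $\Delta z/h$ fixed. Consider a rotationally symmetric solution of (1)–(4) with the following properties.

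- The solution and $\mathbf J_s$ are $C^\infty$ in Cartesian coordinates up to a time $T'>T$. They vanish for $t\le0$ and have bounded support.
- Along the solution, $\mathbf I+\partial_{\mathbf E}\mathbf F\succeq a_0\mathbf I$ for some $a_0$ with $\nu^2<a_0\le1$.
- The walls of the box are farther than $T'/\sqrt{a_0}$ from the support.

The second property is the Courant condition for the fastest wave in the excited medium. It holds with $a_0=1$ if no nuclear mode oscillates.

**Theorem 3 (convergence).** *Start all variables other than $R$ from zero, and assume one of the following:*

*(a) $\sigma\le1$, and $R^0=c_0h$ for any fixed $c_0>0$;*

*(b) $\sigma<1$, at least one nuclear mode has $\zeta_m>0$, and $R^0=0$.*

*Then there is a constant $K$ such that, for all small $h$ and all $t_n=nh\le T$,*

$$\|\mathbf E^n-\mathbf E(t_n)\|+\|\mathbf H^{n+1/2}-\mathbf H(t_{n+1/2})\|\le Kh^2. \tag{24}$$

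*The error at every node, including the axis, is at most $Kh^{7/5}$. In case (a) the limiter never acts. In case (b) it can act only at nodes where the exact field has so far stayed below $2h$.*

The proof is given in Supplement 1.

### *4.3 Discussion*

Fused silica and CS$_2$ fall under case (b). There the energy in Theorem 2 comes from the source alone, and the method has no parameter to tune. BK7 falls under case (a), where the added energy is $O(h)$. For a single mode the range $\sigma\le1$ cannot be enlarged: beyond it the model itself has histories with negative work, which no passive update can reproduce.

The results have the following limits.

- For several modes, $\sigma\le1$ is proved only to be sufficient.
- The ratios in Table 1 concern stability. Accuracy may call for a smaller step.
- Theorem 3 assumes a smooth solution. After a collapse or a shock, only Theorem 2 applies, and the limiter may leave a residual polarization.
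- Hard sources and absorbing layers are not analyzed.

## 5. Conclusion

In this paper the Newton-Raphson iteration of the 3D CRS FDTD GVADE method was replaced by one linear solve and a closed form limiter. The resulting method conserves a positive energy at every amplitude, under a time-step condition that does not involve the material. It converges at second order to smooth solutions, for combined TE$_z$ and TM$_z$ fields with the full anisotropic polarization. The underlying passivity condition is exact for one nuclear mode. It extends energy stability beyond the nuclear fraction 3/4, and in particular to carbon disulfide.

**Data availability.** No data were generated. The numbers in Section 3 follow by arithmetic from the cited parameters.

## Supplement 1: Proof of Theorem 3

Throughout, $x\lesssim y$ means $x\le Ky$ with $K$ independent of $h$, the time level and the node, and $h$ is small. Set $\iota=h^{7/5}$ and $\epsilon=1/41$. Three standard facts are used.

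**(F1)** Every node has weight at least a constant times $h^3$. Hence $\max|\mathbf G|\lesssim h^{-3/2}\|\mathbf G\|$.

**(F2)** Suppose a grid function $s$ starts from zero and solves the recursion (13) with right side $f^k$. Then
$$|s^{k+1}|+|s^{k+1}-s^k|/h\lesssim h\sum_{l\le k}|f^l|.$$
Indeed, in the variables $s^k$ and $(s^k-s^{k-1})/h$, the step matrix is $\mathbf I+O(h)$.

**(F3)** On a half-line, $\sup|f^{(l)}|\le K_L(\sup|f|)^{1-l/L}(\sup|f^{(L)}|)^{l/L}$ for $0<l<L$. This is the Landau-Kolmogorov inequality [18]. With $L=82$, functions with uniformly bounded derivatives satisfy $\sup|\dot f|+\sup|\ddot f|\lesssim(\sup|f|)^{1-\epsilon}$.

### Section 1: A Comparison Solution

Call equations (12)–(14) and (23), with $\lambda\mathbf N$ replaced by $\delta\mathbf F(\mathbf E,\mathbf S)$, the *reference scheme*. Write it with difference quotients, and insert the exact solution $u$. All differences are centered, so off the axis the residual is $h^2\tau_2+O(h^4)$.

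This expansion is uniform near the axis. The $r$ and $\phi$ components of a smooth symmetric field are odd in $r$, and the $z$ component is even. So $g=rG_\phi$ is even, and $|g^{(5)}(r)|\lesssim|r|$. For $r\ge\Delta r$ it follows that

$$r^{-1}D_rg=r^{-1}g'+\tfrac16\Delta r^2\,r^{-1}g'''+O(h^4).$$

The vector components of $\tau_2$ have the same parities. They therefore define smooth Cartesian fields, because a smooth even function is a smooth function of $r^2$ [16]. The remaining components are time derivatives of smooth fields. On the axis, the residual of (10) is $O(h^2)$.

Let $u_2$ solve equations (1)–(4), linearized about $u$, with forcing $-\tau_2$ and zero initial data. In the unknowns $\mathbf E,\mathbf H,\mathbf P_p,\mathbf J_p,\mathbf S_m,\dot{\mathbf S}_m$, this is a linear symmetric hyperbolic system with smooth coefficients, since $\mathbf I+\partial_{\mathbf E}\mathbf F\succeq a_0\mathbf I$. Such a system has a unique smooth solution [17], here propagating at speed at most $a_0^{-1/2}$. So $u_2$ is rotationally symmetric and vanishes near the walls.

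Put $\tilde u=u+h^2u_2$. Its residual is $O(h^4)$, except in the two curl equations on the axis, where it is $O(h^2)$. The axis nodes have total weight $O(h^2)$. Thus the residual of $\tilde u$ is $O(h^2)$ pointwise and $O(h^3)$ in norm.

Below, errors are measured from $\tilde u$. In particular, $\mathbf e=\mathbf E-\tilde{\mathbf E}$, $\mathbf e_H=\mathbf H-\tilde{\mathbf H}$ and $\mathbf s=\mathbf S-\tilde{\mathbf S}$, where $\mathbf E,\mathbf H,\mathbf S$ now denote the numerical values.

### Section 2: The Trial Step

Let $\mathbf X^k$ and $\mathbf Y^k$ be the fields used to compute $\mathbf E^k$, and put $\boldsymbol\ell^k=\mathbf E^k-\mathbf X^k$. At each node define

$$a_k=\sup_{t\le t_k}|\tilde{\mathbf E}(t)|,\qquad\mu_k=\max(a_k,h).$$

We prove by induction on $n$ that the following hold for all $k\le n$ and at every node.

1. The errors in $\mathbf E^k$, $\mathbf H^{k-1/2}$, $\mathbf P_p^k$ and $\mathbf J_p^k$ are at most $\iota$.
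2. $|\boldsymbol\Pi^k-\mathbf F(\mathbf E^k,\mathbf S^k)|\le h^2$.
3. $\boldsymbol\ell^k=0$ in case (a). In case (b), $\boldsymbol\ell^k=0$ if $a_k\ge h$.

They hold for $n=0$. Assume them for $n$.

The operator $hC$ is bounded in the maximum norm, so $|\mathbf e_H^{n+1/2}|\lesssim\iota$. By (F2), $|\mathbf s^k|\lesssim\iota$ for $k\le n+1$. Also $|\mathbf Y^{n+1}-\tilde{\mathbf E}^{n+1}|\lesssim\iota$.

The matrix in (15) is therefore at least $a_0\mathbf I/2$. Its right side differs by $O(\iota)$ from $h$ times a residual of $\tilde u$. The same argument applies at the earlier levels, so

$$|\mathbf X^k-\mathbf Y^k|+|\mathbf X^k-\tilde{\mathbf E}^k|\lesssim\iota,\qquad k\le n+1. \tag{S1}$$

Since $\iota\le\mu_k$, the fields $\mathbf E^{k-1}$, $\mathbf X^k$ and $\mathbf Y^k$ are $O(\mu_k)$. Put $\boldsymbol\eta^k=\boldsymbol\Pi^k-\mathbf F(\mathbf X^k,\mathbf S^k)$. By (16), this is a Taylor remainder of the cubic term. Using (F2), for $k\le n+1$,

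$$|\mathbf S^k|+\frac{|\mathbf S^k-\mathbf S^{k-1}|}h\lesssim\mu_k^2,\qquad|\boldsymbol\Pi^k|\lesssim\mu_k^3,\qquad|\boldsymbol\eta^k|\lesssim\mu_k|\mathbf X^k-\mathbf Y^k|^2. \tag{S2}$$

By (19), $|\boldsymbol\ell^k|\le|\boldsymbol\Pi^k-\boldsymbol\Pi^{k-1}|$. With statement 3, this gives $|\boldsymbol\ell^k|\lesssim h^3$ for $k\le n$.

### Section 3: Where the Limiter Can Act

Fix a node, and write $\mu=\mu_{n+1}$. All sums run over the steps $k=0,\dots,n$. By (19), $R^{k+1}$ is at least its trial value at every step. Hence the trial value at the current step satisfies

$$R^*\ge R^0+\sum\tfrac12(\mathbf E^k+\mathbf X^{k+1})\cdot\delta\boldsymbol\Pi\ge R^0+\sum\bar{\mathbf X}\cdot\delta\boldsymbol\Pi-Kh^2\mu^3. \tag{S3}$$

By (F3), the first two time derivatives of $\tilde{\mathbf E}$ are $O(\mu^{1-\epsilon})$ for $t\le t_{n+1}$. Therefore

$$|\delta\mathbf X|\lesssim d:=h\mu^{1-\epsilon}+\iota.$$

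Let $\mathbf S^\sharp=\sum_m\mathbf S_m^\sharp$ be the exact solution of (4) driven by $\tilde{\mathbf E}$. Let $W^\sharp$ be the work (6) of this history at time $t_{n+1}$. By (4), $\mathbf S_m^\sharp$ and its first two derivatives are $O(\mu^2)$. Its third and fourth derivatives are $O(\mu)$, as are the first two derivatives of $\mathbf U_m(\tilde{\mathbf E})$.

So $\mathbf S_m^\sharp$ satisfies (13), driven by the numerical field, up to $O(h^2\mu+\mu\iota)$. By (F2),

$$|\mathbf S-\mathbf S^\sharp|+|\delta(\mathbf S-\mathbf S^\sharp)|/h\lesssim\mu\iota. \tag{S4}$$

For any vectors $\mathbf X^k$ and symmetric matrices $\mathbf S^k$, expanding the products gives the discrete counterpart of (6):

$$\begin{aligned}\bar{\mathbf X}\cdot\delta\mathbf F(\mathbf X,\mathbf S)={}&\delta\Big(\tfrac34\chi|\mathbf X|^4+\tfrac12\mathbf X\cdot\mathbf S\mathbf X\Big)+\tfrac12\,\delta\mathbf S:\overline{\mathbf X\mathbf X^{\rm T}}\\&-\tfrac14\Big(\chi|\delta\mathbf X|^2\,\delta(|\mathbf X|^2)+\delta\mathbf X\cdot(\delta\mathbf S)\,\delta\mathbf X\Big).\end{aligned} \tag{S5}$$

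Sum (S5) over the $O(1/h)$ steps. In the first line, replacing $(\mathbf X,\mathbf S)$ by $(\tilde{\mathbf E},\mathbf S^\sharp)$ costs $O(\mu^3\iota)$, by (S1) and (S4). What remains is $W^\sharp$, up to a quadrature error of $O(h^3\mu^3)$ per step. The second line sums to $O(\mu d^3/h+\mu^2d^2)$.

For the Taylor remainder, summation by parts and (S2) give

$$\Big|\sum\bar{\mathbf X}\cdot\delta\boldsymbol\eta\Big|=\Big|\mathbf X^{n+1}\cdot\boldsymbol\eta^{n+1}-\sum\bar{\boldsymbol\eta}\cdot\delta\mathbf X\Big|\lesssim\mu^2\iota^2+\mu\iota^2d/h.$$

Since $\iota\le\mu$ and $\iota\le d$, inequality (S3) becomes

$$R^*\ge R^0+W^\sharp-K\big(\mu^3\iota+\mu^2d^2+\mu d^3/h\big). \tag{S6}$$

*Case (a).* Here $\mu\lesssim1$ and $d\lesssim h$, and $W^\sharp\ge0$ by Theorem 1. Thus $R^*\ge c_0h-Kh^{7/5}>0$.

*Case (b).* Suppose $a_{n+1}\ge h$, so that $\mu=a_{n+1}$. Then $\iota\le h^{2/5}\mu$ and $d\lesssim h^{2/5}\mu$. The bracket in (S6) is therefore $O(h^{1/5}\mu^4)$.

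Choose a mode with $\zeta_m>0$, and let $B=\sup_{t\le t_{n+1}}|\mathbf S_m^\sharp|$. By (8), with $\sigma<1$, and the Cauchy-Schwarz inequality, $B^2\lesssim W^\sharp$. By (4), and (F3) applied to $\mathbf S_m^\sharp$,

$$\mu^2=\sup_{t\le t_{n+1}}|\mathbf U_m(\tilde{\mathbf E})|\lesssim B^{1-\epsilon}.$$

Hence $W^\sharp\gtrsim\mu^{4/(1-\epsilon)}=\mu^{4+1/10}\ge h^{1/10}\mu^4$. This exceeds the loss $O(h^{1/5}\mu^4)$, so $R^*>0$.

Statement 3 thus holds at level $n+1$. It follows that $|\boldsymbol\ell^{n+1}|\lesssim h^3$ and $|\mathbf e^{n+1}|\lesssim\iota$. Also $|\boldsymbol\Pi^{n+1}-\mathbf F(\mathbf E^{n+1},\mathbf S^{n+1})|\lesssim\iota^2+h^3$, which gives statement 2.

### Section 4: The Error Estimate

Let $Z_k$ be the largest norm of the errors in $\mathbf E^l$, $\mathbf H^{l\pm1/2}$, $\mathbf P_p^l$ and $\mathbf J_p^l$ over $l\le k$. By Lemma 2, $\lambda\mathbf N$ is the only term of the scheme that needs further estimates. By (19),

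$$\lambda\mathbf N=\delta\mathbf F(\mathbf E,\mathbf S)+\delta\boldsymbol\xi-(1+\alpha)\boldsymbol\ell^{k+1},\qquad\boldsymbol\xi=\boldsymbol\Pi-\mathbf F(\mathbf E,\mathbf S).$$

We bound the three terms for $k\le n$.

*The linearization defect.* Put $\hat e^k=|\mathbf e^k|+|\mathbf e^{k-1}|+|\mathbf e^{k-2}|\lesssim h$. Then $|\mathbf X^k-\mathbf Y^k|\lesssim h^2+\hat e^k$. Also, $\boldsymbol\ell^k\neq0$ only where $\mu_k=h$, so $|\mathbf F(\mathbf X^k,\mathbf S^k)-\mathbf F(\mathbf E^k,\mathbf S^k)|\lesssim h^5$. By (S2),

$$|\boldsymbol\xi^k|\lesssim h^4+h\hat e^k.$$

The same bound holds at level $n+1$.

*The limiter.* Where $\boldsymbol\ell^{k+1}\ne0$ we have $\mu_{k+1}=h$. There $|\delta\tilde{\mathbf E}|\lesssim h^{2-\epsilon}$ and $|\delta\mathbf S|\lesssim h^3$. Hence

$$|\boldsymbol\ell^{k+1}|\le|\delta\boldsymbol\Pi|\lesssim h^2|\delta\mathbf E|+h|\delta\mathbf S|+|\delta\boldsymbol\xi|\lesssim h^{4-\epsilon}+h(\hat e^k+\hat e^{k+1}).$$

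*The polarization error.* With $\tilde{\mathbf M}=\partial_{\mathbf E}\mathbf F(\tilde{\mathbf E},\tilde{\mathbf S})$,

$$\mathbf F(\mathbf E,\mathbf S)-\mathbf F(\tilde{\mathbf E},\tilde{\mathbf S})=\tilde{\mathbf M}\mathbf e+\mathbf s\tilde{\mathbf E}+\mathbf g,\qquad|\mathbf g|\lesssim|\mathbf e|(|\mathbf e|+|\mathbf s|)\lesssim h|\mathbf e|.$$

By (F2), $\|\mathbf s^{k+1}\|+\|\delta\mathbf s\|/h\lesssim h^4+Z_k$. So $\|\delta(\mathbf s\tilde{\mathbf E})\|\lesssim h^5+hZ_k$.

Let $\mathbf e_p$ be the error in $\mathbf P_p$. Subtracting the equation for $\tilde u$ from (23) now gives

$$\delta\big[(\mathbf I+\tilde{\mathbf M})\mathbf e\big]+\sum_p\delta\mathbf e_p=hC\mathbf e_H^{k+1/2}+\boldsymbol\rho^k,\qquad\|\boldsymbol\rho^k\|\lesssim h^{4-\epsilon}+hZ_{k+1}. \tag{S7}$$

The errors also satisfy (12) and (14), up to terms of norm $O(h^4)$.

Let $\mathcal Z^k$ be the energy (20) evaluated on the errors, with the $R$ term omitted and the first term replaced by $\frac12\langle(\mathbf I+\tilde{\mathbf M})\mathbf e,\mathbf e\rangle$. Then $\mathcal Z^0=0$. Since $\tilde{\mathbf M}$ is symmetric,

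$$\bar{\mathbf e}\cdot\delta(\tilde{\mathbf M}\mathbf e)=\tfrac12\delta(\mathbf e\cdot\tilde{\mathbf M}\mathbf e)+\tfrac12\,\mathbf e^k\cdot(\delta\tilde{\mathbf M})\,\mathbf e^{k+1},\qquad|\delta\tilde{\mathbf M}|\lesssim h.$$

Take the inner product of (S7) with $\bar{\mathbf e}$. The calculation that proved (21) gives

$$\mathcal Z^{k+1}-\mathcal Z^k\lesssim hZ_{k+1}^2+h^{4-\epsilon}Z_{k+1}\lesssim h\big(Z_{k+1}^2+h^{6-2\epsilon}\big).$$

We have $\mathbf I+\tilde{\mathbf M}\succeq(a_0-Kh^2)\mathbf I$ and $a_0>\nu^2$. So the calculation that proved (22) shows that $\mathcal Z^k+Kh^8$ bounds a fixed multiple of the squared error norms at level $k$. Consequently,

$$Z_k^2\lesssim h^{6-2\epsilon}+h\sum_{l\le k}Z_l^2,\qquad k\le n+1.$$

The discrete Gronwall inequality gives $Z_{n+1}\lesssim h^{3-\epsilon}$. By (F1), the errors at every node are $O(h^{3/2-\epsilon})$. This is less than $h^{7/5}$ for small $h$, which proves statement 1 and closes the induction.

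Finally, $\tilde u-u=O(h^2)$ uniformly. This gives (24), the pointwise bound, and the statement on where the limiter acts. ∎
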